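# Re-entrant Supersolidity in Rotating Dipolar Condensates: Existence, Number of Pockets and Order of the Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical ground states and excitation spectra indicate that rotation can switch crystalline order on and off in a dipolar condensate. We prove this effect for global minimizers of the three-dimensional extended Gross–Pitaevskii energy and determine its extent. In toroidal and harmonic traps, slow rotation modulates the superfluid near its static transition, whether or not a roton softens. In a tight ring of radius $R$ and radial frequency $\omega_r$, there is always a window of scattering lengths in which superfluid and supersolid ground states alternate. The sequence is finite: it contains of order $M\omega_rR^2/\hbar$ pockets, after which the superfluid never returns. Near a regular continuous critical point the rotation-induced transition is also continuous, despite its finite Higgs gap.

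---

The phase diagram of a coherent ring oscillates with the flux that threads it. Superconductors show this in the Little–Parks effect [1], and rotation plays the part of the flux for a neutral superfluid [2]. Dipolar gases add a competition between a superfluid (SF) and a density-modulated supersolid (SS) [3], and both phases can now be rotated [4].

Schubert, Mukherjee, Stürmer and Reimann [5] found that rotation can soften an angular roton and create a SS, while an additional quantum of circulation restores the SF. They predicted a periodic sequence of SS pockets, entered through first-order transitions. Their evidence consists of numerics at selected parameters and a linear analysis of a narrow ring at $\Omega\ll\omega_r$. It leaves open when the true ground state is re-entrant and how long the sequence lasts.

Flow-induced modulation goes back to Pitaevskii [6], and its square-root onset is known in homogeneous fluids [6,7]. Uniform states and single solitons alternate with rotation in a one-dimensional attractive ring [8]. Recent work treats the response of existing supersolids [9], and rotation-induced order in bubble traps [10] and Fermi gases [11]. For contact interactions, symmetry breaking has been proved at strong repulsion [12] and for attractive giant vortices [13]. We know of no proof of re-entrance in a dipolar gas.

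In this Letter, we study the range of $\Omega$ in which each persistent current is the ground state. Its width is continuous in the couplings, even across first-order transitions. This yields rotation-induced order and re-entrance without the spectral conditions proposed in Ref. [5]. We then follow the pockets to $\Omega\sim\omega_r$, where periodicity fails, and determine the order of the transition near a regular critical point.

*Theoretical model*—We set $\hbar=M=1$ and use cylindrical coordinates. The trap is
$$V=\tfrac12\omega_r^2(r-R)^2+\tfrac12\omega_z^2z^2,\qquad R\ge0,$$
which covers both geometries of Ref. [5]. We also allow hard walls at $|z|=z_0\le\infty$. For $\|\Psi\|=1$, $n=|\Psi|^2$ and $|\Omega|<\omega_r$, the energy per particle is
$$E_\Omega[\Psi]=\langle\Psi,(-\tfrac12\nabla^2+V-\Omega L_z)\Psi\rangle+P[\Psi],$$
$$P[\Psi]=\int\Big(\frac G2n^2+\frac25\Gamma n^{5/2}\Big)d^3r+\frac d2\|n\|_D^2. \tag{1}$$
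Here $G=4\pi N(a_s-a_{\rm dd})$, $d=12\pi Na_{\rm dd}$, and $\Gamma=g_{\rm QF}N^{3/2}>0$ is the Lee–Huang–Yang (LHY) coupling. The nonlocal part of the dipolar energy is
$$\|n\|_D^2=\int\frac{k_z^2}{k^2}|\hat n|^2d^3k=\iint\frac{\partial_zn(\mathbf r)\,\partial_{z'}n(\mathbf r')}{4\pi|\mathbf r-\mathbf r'|}\le\|n\|^2. \tag{2}$$
Fourier transforms are unitary, unlabelled norms are $L^2$ norms, and $c,C$ denote positive constants.

The local energy density in Eq. (1) is at least $-|G|^3n/\Gamma^2$. Bounded one-body energy gives compactness in $L^2\cap L^5$, so ground states (global minimizers) exist. We call a ground state SF if its density is axisymmetric and SS otherwise. This is the density-contrast criterion of Ref. [5].

*Circulation plateaus and rotation-induced order*—Let $e(\Omega)$ be the ground-state energy, and let $e_q$ be the minimum of $E_0$ subject to $L_z\Psi=q\Psi$. The *plateau* of winding number $q$ is
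$$J_q=\{\Omega:\ e(\Omega)=e_q-q\Omega\}.$$
Its width is $|J_q|$, taken as zero if $J_q$ is empty. A *pocket* is a gap between neighbouring nonempty plateaus.

**Theorem 1.**

(a) The plateaus are closed intervals, possibly empty, ordered by $q$. In the interior of $J_q$, every ground state is a SF with $L_z\Psi=q\Psi$. Its energy Hessian is strictly positive on nonzero perturbations that have no $L_z=q$ component. Outside the plateaus, every ground state is a SS.

(b) The width $|J_q|$ is continuous in $(G,\Gamma,d)$.

(c) Suppose that the gas at rest has a SS ground state for some $a_s$, and let $a_c$ be the supremum of such values. There is an $\Omega_1>0$ such that, for all $a_s>a_c$ close to $a_c$, the gas is a SF at rest and a SS for $\Omega_c(a_s)<|\Omega|<\Omega_1$. Moreover, $\Omega_c\to0$ as $a_s\downarrow a_c$.

*Proof.* (a) As a minimum of affine functions, $e$ is concave. Thus $e_q-q\Omega-e(\Omega)$ is convex and nonnegative, and its zero set is a closed interval. Comparing energies at $\Omega\in J_q$ and $\Omega'\in J_{q'}$ gives the ordering $(q-q')(\Omega-\Omega')\ge0$.

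Let $\Psi$ be a ground state at an interior point of $J_q$. The affine function $E_\Omega[\Psi]-e_q+q\Omega$ is nonnegative on $J_q$ and vanishes at that point, so it vanishes identically. Hence $\langle L_z\rangle=q$, and $\Psi$ is a ground state throughout $J_q$. Subtracting its stationary equations at two frequencies gives $L_z\Psi=q\Psi$.

Now consider perturbations $\xi$ with no $L_z=q$ component. They are orthogonal to $\Psi$, so the Hessian of $E_\Omega-\mu\|\cdot\|^2$ is nonnegative on them throughout $J_q$. Here $\mu$ is the chemical potential. The Hessian depends on $\Omega$ only through $-2\Omega\langle\xi,(L_z-q)\xi\rangle$. A null vector at an interior point is therefore null on all of $J_q$, and lies in the kernel of each of these forms. Subtracting two of them gives $(L_z-q)\xi=0$, so $\xi=0$.

For the last claim we adapt Corollary 1 of Ref. [12]. If $n$ is axisymmetric, the mean-field Hamiltonian commutes with $L_z$ and has discrete spectrum. Then $\Psi$ is a finite sum of angular components, each a continuous solution of a Schrödinger equation with potential in $L^2_{\rm loc}$. With two or more components, the product of the highest and the conjugate of the lowest is the top harmonic of $n$, and must vanish. One component then vanishes on an open set. This is impossible for a nonzero solution with potential in $L^{3/2}_{\rm loc}$ [14]. Thus $\Psi$ is an eigenstate of $L_z$, and $\Omega$ lies on a plateau.

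(b) By (a) and the Lemma in Appendix A, an interior point of $J_q$ stays in $J_q$ under small changes of the couplings. A point outside $J_q$ stays outside. The indicator function of $J_q$ therefore converges except at two points at most, and so its integral converges.

(c) At rest, ground states are positive up to a constant phase. For $G\ge0$ the energy is strictly convex in $n$, so $a_c\le a_{\rm dd}$. Complex conjugation makes $J_0$ symmetric about zero. By (a), $|J_0|=0$ whenever a SS ground state exists at rest. By (b), $\Omega_c=|J_0|/2\to0$ as $a_s\downarrow a_c$.

It remains to exclude other plateaus near $(a_s,\Omega)=(a_c,0)$. Ground states with $q\ne0$ have zero angular mean. By the Lemma, a sequence of them would accumulate at a ground state at rest with zero angular mean, contradicting positivity. ∎

No property of the excitation spectrum was assumed. In particular, (c) covers first-order static transitions, at which the roton is still gapped.

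*Re-entrant SS state in toroidal traps*—Take $R=1$ and $\ell=\omega_r^{-1/2}$. We let $\omega_r\to\infty$ at fixed $\omega_z$, $z_0$, $d$ and
$$\alpha=G/\ell,\qquad\gamma=\Gamma/\ell^{3/2}.$$
This corresponds to $N\propto\ell^{-3/2}$, $a_{\rm dd}\propto1/N$ and $a_s/a_{\rm dd}-1\propto\ell$. The contact, dipolar and LHY energies all survive the limit.

We allow any ratio $s=\Omega/\omega_r\in[0,1)$ and define
$$R_s=\frac1{1-s^2},\qquad\nu=\sqrt{1+3s^2},\qquad\kappa=\frac{1-s^2}{\nu^2R_s^2},\qquad\Phi(\Omega)=\Omega R_s^2-\frac{3s}{2\nu}. \tag{3}$$
These are the expanded radius, the radial frequency in units of $\omega_r$, the inverse effective moment of inertia, and the effective flux. The enhanced inertia is familiar from quantum rings and rotating channels [15].

Write $r=R_s+\ell x$ and $\Psi=(r\ell)^{-1/2}e^{iq\phi}u(x,\phi,z)$, with $q$ an integer nearest to $\Phi$. Appendix B shows that ground states converge, along subsequences, to $u=\chi_s(x)\psi(\phi,z)$, where $\chi_s=(\nu/\pi)^{1/4}e^{-\nu x^2/2}$. The function $\psi$ minimizes
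$$\mathcal E[\psi]=\int\Big[\frac\kappa2|(-i\partial_\phi-\eta)\psi|^2+\frac12|\partial_z\psi|^2+\frac{\omega_z^2z^2}2\rho+\frac A2\rho^2+\frac25B\rho^{5/2}\Big]d\phi\,dz+\frac d2\|\rho\|_D^2. \tag{4}$$
Here $\eta$ is the limit of $\Phi-q$, $\rho=|\psi|^2$, and
$$A=\alpha R_s^{-1}\int\chi_s^4\,dx,\qquad B=\gamma R_s^{-3/2}\int\chi_s^5\,dx.$$
The last term of Eq. (4) is Eq. (2) for a density on the cylinder of radius $R_s$. In terms of modified Bessel functions,
$$\|\rho\|_D^2=\sum_m\int dk\,k^2I_m(|k|R_s)K_m(|k|R_s)\,|\hat\rho_m(k)|^2. \tag{5}$$

Up to a constant, $\mathcal E$ is affine in $\eta$, so the plateau arguments of Theorem 1(a,b) apply to it. Its minimization problem is also even and 1-periodic in $\eta$. Its plateaus are therefore either all empty or the integer translates of $[-\eta_c,\eta_c]$, with $\eta_c\le\frac12$. Setting $\eta_c=0$ in the first case, we obtain a *continuous* function $\eta_c(\alpha,s)$.

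**Theorem 2.** Fix any $\omega_z,d,\gamma>0$ and $z_0\le\infty$.

(a) Fix $\alpha$, $s_0<1$ and $\delta>0$. For large $\omega_r$ the following holds for all $0\le\Omega\le s_0\omega_r$. If $|\Phi-q|\le\eta_c(\alpha,s)-\delta$, every ground state of Eq. (1) is a SF of winding number $q$. If $|\Phi-q|\ge\eta_c(\alpha,s)+\delta$, every ground state is a SS.

(b) There are $\alpha_c<\alpha_1\le0$ with the following property. For each $\alpha\in(\alpha_c,\alpha_1)$ there is a $c>0$ such that, for large $\omega_r$, all plateaus with $0\le q\le c\,\omega_r$ have positive width. Consecutive ones are separated by exactly one SS pocket.

(c) For each $\alpha<0$ there is a $C$ such that, for large $\omega_r$, all plateaus with $q>C\omega_r$ are empty. The ground state is a SS from the end of the last plateau up to the limit $\Omega=\omega_r$.

With units restored, the total number $\mathcal N$ of pockets at $\Omega>0$ in this window therefore obeys
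$$c\,\frac{M\omega_rR^2}{\hbar}\le\mathcal N\le C\,\frac{M\omega_rR^2}{\hbar}. \tag{6}$$

*Proof.* (a) Otherwise there is a sequence of counterexamples with $\omega_r\to\infty$, along which $s$ and $\Phi-q$ converge. In the first case the limit $\eta$ is interior to the central plateau of $\mathcal E$. In the second it lies on no plateau. The Lemma, whose hypotheses are checked in Appendix B, and Theorem 1(a) give a contradiction in each case.

(b) Let $\bar\rho$ be the angular average of $\rho$, and put $\delta\rho=\rho-\bar\rho$. For $|\eta|\le\frac12$,
$$\mathcal E[\psi]-\mathcal E[\sqrt{\bar\rho}\,]\ge\frac A2\|\delta\rho\|^2+\frac25B\int|\delta\rho|^{5/2}+\frac d2\|\delta\rho\|_D^2. \tag{7}$$
To see this, use $(m-\eta)^2\ge\eta^2$ for integer $m$ in the azimuthal term, and convexity in $\rho$ of the axial kinetic energy [16]. In the LHY term use $\rho^{5/2}\ge\bar\rho^{5/2}+\frac52\bar\rho^{3/2}\delta\rho+|\delta\rho|^{5/2}$. All terms linear in $\delta\rho$ integrate to zero. Equation (7) shows that $\eta_c=\frac12$ for $\alpha\ge0$.

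Next take $s=\eta=0$ and $\alpha\to-\infty$. An axisymmetric state obeys $\int\rho^2\le C\|\partial_z\psi\|$, so its energy is at least $-C\alpha^2$. A smooth bump of small diameter $w$ has energy at most $-c|\alpha|w^{-2}+Cw^{-3}$. Choosing $w$ as a large multiple of $1/|\alpha|$ gives an energy of order $-|\alpha|^3$. Hence $\eta_c(\alpha,0)=0$ for very negative $\alpha$.

Let $\alpha_c$ be the largest zero of $\eta_c(\cdot,0)$, and let $\alpha_1$ be the first larger value at which $\eta_c=\frac12$. For $\alpha$ between them, continuity gives $s_1,\delta>0$ with $\delta<\eta_c(\alpha,s)<\frac12-\delta$ for $s\le s_1$. By (a), the ground state is then a SF around every integer value of $\Phi$ and a SS around every half-integer value, up to $\Phi(s_1\omega_r)\ge s_1\omega_r-1$. The ordering of the plateaus leaves exactly one pocket between neighbours.

Part (c) is proved in Appendix C. ∎

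The SF states in (a) are exactly axisymmetric at finite $\omega_r$. The pockets are asymptotically centred at half-integer $\Phi$, and Eq. (3) gives their spacing as
$$\Delta\Omega\simeq\frac{\hbar}{MR^2}\,\frac{(1-s^2)^3}{1+3s^2}. \tag{8}$$
The constant period of Ref. [5] is the limit $s\to0$. As $s\to1$, the Coriolis force cancels the kinetic cost of modulating the density along the ring, and this ends the sequence.

Broken symmetry could also mean a single droplet, like the soliton of Ref. [8]. For strong dipolar coupling between axial walls we can exclude this. Let $\delta\rho_{\rm low}$ be the part of $\delta\rho$ with angular harmonics $|m|\le m_0$.

**Proposition.** Let $z_0<\infty$. For any $m_0$ and $\epsilon>0$ one can choose $d$ and $\gamma$ so that, for $\alpha_c<\alpha<0$ and $s\le\frac12$, every minimizer of Eq. (4) satisfies
$$\|\delta\rho_{\rm low}\|^2\le\epsilon\,\min\{1,\|\delta\rho\|^2\}.$$

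The atoms are then spread evenly around the ring on long scales, and the modulation is carried by short wavelengths. The proof is in Appendix D.

*Order of the transition*—We return to Eq. (1) in a fixed toroidal or harmonic trap. Call a static critical point $a_c$ *regular* if it meets the usual Landau conditions for a continuous transition:

1. The ground state $\Psi_0>0$ at $a_c$ is unique up to a phase.
2. Orthogonally to $\Psi_0$, the kernel of its Hessian is spanned by one real roton pair, $\xi_{\rm R}=f(r,z)\cos m\phi$ and $f(r,z)\sin m\phi$.
3. The energy at fixed roton amplitude $t$, locally minimized over all other components, is $F=F_0+c_2t^2+c_4t^4+o(t^4)$, with $c_4>0$ and $\partial c_2/\partial a_s>0$.

For $a_s>a_c$, let $\omega_{\rm R}$ be the roton frequency at rest, and put $\Omega_{\rm R}=\omega_{\rm R}/m$.

**Theorem 3.** Let $a_c$ be regular, and let $(a_s,\Omega)$ be close to $(a_c,0)$ with $a_s>a_c$. The ground state is unique up to phase and rotation. It is a SF for $|\Omega|\le\Omega_{\rm R}$. For $|\Omega|>\Omega_{\rm R}$ it is a $2\pi/m$-periodic SS with
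$$t^2=\frac{\Lambda}{2c_4}\,(\Omega^2-\Omega_{\rm R}^2)\,[1+o(1)], \tag{9}$$
where $\Lambda>0$ and $o(1)\to0$ as $(a_s,\Omega)\to(a_c,0)$. The transition is therefore continuous.

*Proof.* By the Lemma, all ground states are close to $\Psi_0$ in the energy norm, up to a phase. Write $\Psi=\sqrt{1-\|\xi\|^2}\,\Psi_0+\xi$ with $\xi\perp\Psi_0$. The energy is $C^4$. Its Hessian is a compact perturbation of the one-body form, so it is coercive on the complement of the roton pair.

The implicit function theorem eliminates this complement uniquely and leaves a $C^4$ function $F(t;a_s,\Omega)$. By rotation invariance and uniqueness, $F$ is even in $t$ and the corresponding state is $2\pi/m$-periodic. At $t=0$ the state is axisymmetric and independent of $\Omega$.

By continuity, $\partial_t^4F>0$ nearby. Hence $\partial_tF/t$ increases strictly for $t>0$. The minimum lies at $t=0$ if $c_2\ge0$, and at $t^2=-(c_2/2c_4)[1+o(1)]$ otherwise.

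To find $c_2$, let $\mathcal L_+$ and $\mathcal L_-$ be the static Bogoliubov operators for real and imaginary perturbations of the SF. In the sector $\pm m$, a perturbation $\xi_1+i\xi_2$ has second-order energy
$$\langle\xi_1,\mathcal L_+\xi_1\rangle+\langle\xi_2,\mathcal L_-\xi_2\rangle-2\Omega\langle\xi_1,\partial_\phi\xi_2\rangle.$$
Here $\mathcal L_->0$, because the positive SF wave function is its only zero mode. Minimizing over $\xi_2$ gives
$$\langle\xi_1,(\mathcal L_+-m^2\Omega^2\mathcal L_-^{-1})\xi_1\rangle.$$
The coefficient $c_2$ is the minimum of this form at unit roton amplitude. It vanishes exactly when
$$m^2\Omega^2=\min_{\xi_1}\frac{\langle\xi_1,\mathcal L_+\xi_1\rangle}{\langle\xi_1,\mathcal L_-^{-1}\xi_1\rangle}=\omega_{\rm R}^2.$$
Its derivative with respect to $\Omega^2$ tends to $-\Lambda$, where $\Lambda=m^2\langle\xi_{\rm R},\mathcal L_-^{-1}\xi_{\rm R}\rangle$. Thus $c_2=-\Lambda(\Omega^2-\Omega_{\rm R}^2)[1+o(1)]$, which gives Eq. (9). ∎

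Reference [5] inferred a first-order transition from two observations, and both are compatible with Theorem 3. The first is the finite Higgs gap. The two rotons have frequencies $\omega_{\rm R}\mp m\Omega$, so one retains the gap $2\omega_{\rm R}$ when the other condenses. The second is an energy term linear in the superfluid fraction $f_s$. Since $1-f_s\propto t^2$, this is the term $-\Lambda\Omega^2t^2$, which moves the threshold without producing a jump.

*Conclusions and Outlook*—We have proved that ground states of the three-dimensional dipolar functional are re-entrant, with no assumption on the roton spectrum or on the order of the static transition. In a tight harmonic ring, the pockets crowd together according to Eq. (8), and their number obeys Eq. (6). Breaking time-reversal symmetry does not by itself make the transition first order.

These results concern the model of Eq. (1), including its local-density LHY term. Theorem 2 is asymptotic and Theorem 3 is local, and we have not shown that the numerical parameters of Ref. [5] lie within their ranges. Exact periodicity of the density is established only in Theorem 3. Re-entrance at fixed ring width, and the superfluid fraction deep inside the pockets, remain open to rigorous analysis.

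## End Matter

*Appendix A*—Here we show that exact axial symmetry survives perturbations. We remove the factor $e^{iq\phi}$, so that states of winding number $q$ are independent of $\phi$.

Let $E_j=Q_j+P_j$ and $E=Q+P$ be rotation-invariant functionals. The one-body forms are shifted so that $Q_j[u]\ge\|u\|^2$, and $P_j\ge-C$ on normalized states. Convergence of states is meant in $L^2$. We assume:

- **(C1)** If $Q_j[u_j]$ is bounded, a subsequence converges to some $u$, and $Q[u]\le\liminf Q_j[u_j]$.
- **(C2)** Every $u$ with finite $Q[u]$ is the limit of a sequence with $Q_j[u_j]\to Q[u]$.
- **(C3)** Along convergent sequences $u_j,\xi_j$ with bounded $Q_j$, the quantities $P_j[u_j]$, $P_j'[u_j]\xi_j$ and $P_j''[u_j](\xi_j,\xi_j)$ converge to those of $P$.

For a fixed trap with convergent couplings and $\Omega$, these follow from compactness in $L^2\cap L^5$ and Eq. (2).

**Lemma.** (i) Minimizers $u_j$ of $E_j$ have a subsequence converging to a minimizer $u$ of $E$, with $Q_j[u_j]\to Q[u]$. In particular, if no minimizer of $E$ is an $L_z$ eigenstate, or none is independent of $\phi$, the same holds for $E_j$ at large $j$.

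(ii) Suppose that every minimizer of $E$ is independent of $\phi$, with a Hessian that is strictly positive on nonzero perturbations of zero angular mean. Then every minimizer of $E_j$ is independent of $\phi$ for large $j$.

*Proof.* (i) By (C2) and (C3), $\limsup\min E_j\le\min E$. Thus $Q_j[u_j]$ is bounded, and (C1) and (C3) give the opposite inequality and the stated convergence. Both symmetry properties pass to $L^2$ limits. The chemical potentials $\mu_j=Q_j[u_j]+\frac12P_j'[u_j]u_j$ also converge.

(ii) Suppose that $\phi$-dependent minimizers $u_j$ converge to $u$. Choose rotated copies $\tilde u_j\ne u_j$. These also converge to $u$, since $u$ is rotation invariant.

Both $u_j$ and $\tilde u_j$ are critical points of $E_j-\mu_j\|\cdot\|^2$. By Rolle's theorem, the second derivative along the segment joining them vanishes at some point $w_j$, and $w_j\to u$. Take $\xi_j\propto\tilde u_j-u_j$ with $Q_j[\xi_j]=1$. Then
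$$2-2\mu_j\|\xi_j\|^2+P_j''[w_j](\xi_j,\xi_j)=0.$$
A subsequence of $\xi_j$ converges to some $\xi$ of zero angular mean, and
$$2-2\mu\|\xi\|^2+P''[u](\xi,\xi)=0.$$
This forces $\xi\ne0$. Since $Q[\xi]\le1$, the Hessian at $u$ is nonpositive on $\xi$, a contradiction. ∎

*Appendix B*—We verify (C1)–(C3) for the limit leading to Eq. (4), with $s\le s_0<1$. Up to a constant, the one-body operator is
$$\tfrac12(-i\nabla-\Omega r\,\mathbf e_\phi)^2+\tfrac12(1-s^2)\omega_r^2(r-R_s)^2+\tfrac12\omega_z^2z^2.$$

*Radial spectrum.* First impose Dirichlet conditions at $|r-R_s|=\frac12$. In the sector $L_z=q+m$, set $p=\ell(q+m-\Omega R_s^2)$. The radial operator is $\ell^{-2}\hat h$, with
$$\hat h=-\tfrac12\partial_x^2+\tfrac12(1-s^2)x^2+\frac{[p-sx(r+R_s)]^2}{2r^2}-\frac{\ell^2}{8r^2}.$$
At $\ell=0$ this is an oscillator of frequency $\nu$, centred at $2sp/(R_s\nu^2)$, with ground energy $\frac12\nu+\frac12\kappa p^2$. The coefficient of $\ell$ in $\hat h$ is
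$$-\frac x{R_s}\Big(\frac p{R_s}-2sx\Big)\Big(\frac p{R_s}-sx\Big),$$
and its ground-state expectation is $3s\kappa p/(2\nu)+O(p^3)$.

For a nondegenerate well, the low eigenvalues converge to those of the oscillator, and the Rayleigh–Schrödinger series is asymptotic [17]. This is uniform for $|p|\le p_0$ and $s\le s_0$, because the potential is bounded below by $cx^2-C$ and depends smoothly on these parameters. The lowest radial energy is therefore
$$\varepsilon_*+\frac\kappa2(q+m-\Phi)^2+O(\ell+\ell|m|+\ell^2|m|^3), \tag{10}$$
where $\varepsilon_*=\frac12\nu\omega_r+O(1)$ is independent of $m$. The radial gap is of order $\ell^{-2}$.

The error in Eq. (10) vanishes at fixed $m$, and it is $O(1+|m|)$ for $|p|\le p_0$. For $|p|>p_0$, the potential in $\hat h$ is at least $cp^2-C$. Taking $p_0$ large, we find in every sector that the radial energy is at least $\varepsilon_*+cm^2-C$. We subtract $\varepsilon_*$, and add a fixed constant, to define $Q_j$.

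A bound on $Q_j$ now bounds $\partial_xu$, $xu$, $\partial_\phi u$, $\partial_zu$ and $zu$ in $L^2$. This gives compactness in $L^2\cap L^5$. The radial gap forces the limit to have the form $\chi_s\psi$, and Eq. (10) with Fatou's lemma gives (C1). For (C2), take $\psi$ with finitely many angular components and multiply each by its exact radial ground state. Such $\psi$ are dense.

*Removing the radial walls.* Choose smooth $\theta_1(r),\theta_2(r)\ge0$ with $\theta_1^2+\theta_2^2=1$. Let $\theta_1=1$ for $|r-R_s|\le\frac14$ and $\theta_1=0$ for $|r-R_s|\ge\frac12$. Then
$$Q_j[\Psi]=Q_j[\theta_1\Psi]+Q_j[\theta_2\Psi]-\tfrac12\int(\theta_1'^2+\theta_2'^2)\,n. \tag{11}$$
If $Q_j[\Psi]$ is bounded, the trap term limits the mass at $|r-R_s|\ge\frac14$ to $O(1/\omega_r)$. The last term thus tends to zero. The diamagnetic inequality [16] gives
$$Q_j[\theta_2\Psi]\ge\tfrac12\|\nabla|\theta_2\Psi|\|^2+c\,\omega_r^2\|\theta_2\Psi\|^2,$$
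so $\theta_2\Psi\to0$ in $L^2\cap L^5$. This proves (C1) in general, and (C3) for the local terms. The bound $P_j\ge-|\alpha|^3/\gamma^2$ is uniform.

*Dipolar term.* This term and its derivatives are $D$-inner products of bilinears $\Psi^*\Psi'$. Each bilinear splits into $\theta_1^2\Psi^*\Psi'$ and $\theta_2^2\Psi^*\Psi'$. The second part tends to zero in the $D$-norm by Eq. (2).

For the first part, let $u,u'$ be the rescaled forms of $\theta_1\Psi,\theta_1\Psi'$, and write $\mathbf w=(\phi,z)$. The two-dimensional Sobolev inequality bounds $(\int|u|^2dx)^{1/2}$ in $L^6(d\mathbf w)$. Hence $\int|\partial_z(u^*u')|\,dx$ is bounded in $L^1\cap L^{3/2}$.

The Coulomb kernel is at most $C/|\mathbf w-\mathbf w'|$. Split it smoothly at $|\mathbf w-\mathbf w'|\sim\delta$. The near part has $L^{3/2}$ norm $O(\delta^{1/3})$, so by Young's inequality it contributes $O(\delta^{1/3})$, uniformly in $j$. In the far part, move both $z$ derivatives onto the kernel. The resulting kernel is bounded and converges pointwise to its value on the cylinder, while $u^*u'$ converges in $L^1$. Letting $j\to\infty$ and then $\delta\to0$ proves (C3).

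The same estimates, without the variable $x$, verify (C1)–(C3) for Eq. (4) under changes of $(\alpha,s,\eta)$.

*Appendix C*—We prove Theorem 2(c). It suffices to show that $J_q$ is eventually empty along any sequence with $\omega_r\to\infty$ and $q/\omega_r\to\infty$. We construct a state with $\langle L_z\rangle=q$ and $E_0<e_q$. It then has lower energy than the symmetric state at every $\Omega$.

The potential $W=\frac12\omega_r^2(r-1)^2+q^2/(2r^2)$ has its minimum at $r_q$, where $q^2/r_q^4=\omega_r^2(1-1/r_q)$. Hence
$$r_q\to\infty,\qquad \frac{q}{\omega_rr_q^2}\to1,\qquad \frac{W''(r_q)}{\omega_r^2}\to4.$$
Let $\chi(r)$ be the radial ground state in $W$ with Dirichlet conditions at $|r-r_q|=\frac12$. Let $\zeta(z)$ be the axial one-body ground state, and let $\varepsilon$ be the sum of their energies. Brackets now denote averages with the normalized weight $\chi^2r\,dr$, and $\bar r=\langle r\rangle$. The oscillator limit gives $\omega_r\langle(r-\bar r)^2\rangle\to\frac14$.

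*Lower bound.* We claim that $e_q\ge\varepsilon-o(1)$. We may assume $e_q\le\varepsilon$, so that the minimizer in this sector has one-body energy at most $\varepsilon+C$. Since $W''\ge\omega_r^2$, its mass at $|r-r_q|>\frac14$ is $O(1/\omega_r)$. Localizing as in Eq. (11) shows that its one-body energy is at least $\varepsilon-o(1)$, with $\|\partial_r\Psi\|\le C/\ell$ and $\|\partial_z\Psi\|\le C$.

The region $r<r_q/2$ has vanishing mass, so its local interaction energy is at least $-o(1)$. For the remaining region, multiply the two bounds
$$rn\le2\int|\Psi\,\partial_r\Psi|\,r\,dr,\qquad n\le2\int|\Psi\,\partial_z\Psi|\,dz$$
and integrate. For an axisymmetric density this gives $\int rn^2d^3r\le C\|\partial_r\Psi\|\|\partial_z\Psi\|$. The attraction in $r>r_q/2$ is therefore $O(1/r_q)$. The other interactions are nonnegative, and the claim follows.

*Trial state.* Put $y=\bar r\phi$. For a real, smooth, compactly supported $f$ with $\int f^2dy=1$, take
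$$\Psi=\sqrt{\bar r}\,e^{iq\phi}\chi\zeta\,v,\qquad v=f(y)-i(r-\bar r)f'(y).$$
Its norm tends to one. We have
$$\int{\rm Im}(v^*\partial_yv)\,dy=2(r-\bar r)\int f'^2dy,$$
and the radial average of this vanishes. The normalized state thus has mean angular momentum exactly $q$. Its one-body energy, minus $\varepsilon\|\Psi\|^2$, is
$$\int dy\,\Big\langle\frac12|\partial_rv|^2+\frac{\bar r^2}{2r^2}|\partial_yv|^2+\frac{q\bar r}{r^2}{\rm Im}(v^*\partial_yv)\Big\rangle\longrightarrow\Big(\frac12+\frac12-1\Big)\int f'^2dy=0.$$
Here we used $q\bar r\langle(r-\bar r)/r^2\rangle\to-\frac12$.

As in Appendix B, the interaction energy converges, now to its planar form
$$\int\Big(\frac{A'}2\rho^2+\frac25B'\rho^{5/2}\Big)dy\,dz+\frac d2\int\frac{k_z^2}{2|\mathbf k|}|\hat\rho|^2d^2k,\qquad\rho=\zeta^2f^2,$$
with $A'<0<B'$. For a bump that is narrow in $y$, the ratio of the dipolar term to $\|\rho\|^2$ tends to zero with the width. Fix a bump for which the two quadratic terms have a negative sum. Let $f^2$ consist of $b$ widely separated copies, each of weight $1/b$. The limiting energy is at most $-c/b+Cb^{-3/2}$, which is negative for a large fixed $b$. Hence $E_0<e_q$ eventually.

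Finally, $e(\Omega)\to-\infty$ as $\Omega\to\omega_r$, as a fixed co-moving bump placed at $r=R_s$ shows. The last plateau therefore ends strictly below $\omega_r$, and Theorem 1(a) gives a SS beyond it. ∎

*Appendix D*—We prove the Proposition. The multiplier in Eq. (5) is positive for $k\ne0$, grows like $|k|$ at fixed $m$, and is at most $k^2/(2|m|)$. A function supported in $|z|\le z_0$ has at most half of its spectral weight in $|k|<\pi/(4z_0)$. On harmonics $|m|\le m_0$, the $D$-norm therefore controls the $H^{1/2}$ norm, and hence the $L^2$ and $L^{5/2}$ norms.

By periodicity we may take $|\eta|\le\frac12$. For a minimizer, the right-hand side of Eq. (7) is nonpositive. Hölder's inequality and $\int|\delta\rho|\le2$ give $\|\delta\rho\|^3\le\sqrt2\int|\delta\rho|^{5/2}$. Together these yield
$$\|\delta\rho_{\rm low}\|^2\le C\,\frac{|\alpha|}d\,\|\delta\rho\|^2,\qquad\|\delta\rho\|\le C\,\frac{|\alpha|}\gamma, \tag{12}$$
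with $C$ depending only on $m_0$ and $z_0$. Set $\gamma=\beta d$. It now suffices to find a $K$, independent of $\beta$, such that $|\alpha_c|\le K\gamma$ for small $\beta$ and large $d$.

Take $s=\eta=0$ and $\alpha=-K\beta d$. Let $T$ be the infimum of $\frac12\|\sigma\|_D^2$ over normalized axisymmetric densities $\sigma$ of finite energy. Since $\|\sigma\|\le C\|\sigma\|_D$, every axisymmetric state satisfies
$$\mathcal E/d\ge T-C_1K\beta$$
when $K\beta$ is small.

Choose $\sigma$ with $\frac12\|\sigma\|_D^2\le T+\beta$. Then $\int\sigma^{5/2}\le C$ and $\int\sigma^2\ge1/(4\pi z_0)$. Use the trial density $\rho=\sigma(z)\tau(m\phi)$, where $\tau$ is smooth, positive and periodic with mean one. As $m\to\infty$, $\|\rho\|_D\to\|\sigma\|_D$. Taking first $m$ and then $d$ large gives
$$\mathcal E/d\le T+3\beta-cK\beta\,\overline{\tau^2}+C\beta\,\overline{\tau^{5/2}}.$$
The constants $c$, $C$ and $C_1$ depend only on $z_0$. Fix $\tau$ with $c\,\overline{\tau^2}\ge C_1+1$, and then fix $K>3+C\,\overline{\tau^{5/2}}$.

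The trial state lies below every axisymmetric state, so $\eta_c(-K\gamma,0)=0$ and $\alpha_c\ge-K\gamma$. Equation (12) gives the Proposition for sufficiently small $\beta$. ∎
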